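\documentclass[final]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Fz}{\mathcal{F}^{0,1}}
\newcommand{\Fo}{\dot{\mathcal{F}}^{1,1}}
\newcommand{\Ft}{\dot{\mathcal{F}}^{2,1}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The optimal size constant for the Muskat problem]{The Muskat problem with viscosity jump: the optimal size constant in the Wiener norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interface between two fluids of different densities and viscosities in a porous medium, in any dimension. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain proved that stable graphs whose critical Wiener norm lies below a certain constant give global solutions along which that norm decreases. In 3D their constant goes from $0.3626$ to $0.0806$ as the Atwood number $|A_\mu|$ goes from $0$ to $1$. We identify the largest constant for which this theorem is true, by a variational formula, and prove existence, uniqueness and instant analyticity in the whole range below it. The optimal constant is $1/\sqrt2$ for equal viscosities. For every Atwood number and every dimension it is at least $((1+|A_\mu|)(2+|A_\mu|))^{-1/2}\geq 0.408$, and we give an explicit upper bound as well.
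\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

An incompressible flow in a porous medium filling $\R^{d+1}$ obeys Darcy's law. With permeability and gravity set to one, it reads
\begin{equation}\label{darcy}
\mu u=-\nabla P-\rho\, e_{d+1},\qquad \nabla\cdot u=0 .
\end{equation}
In the Muskat problem the viscosity $\mu$ and the density $\rho$ take constant values $\mu^1,\rho^1$ above a graph $x_{d+1}=f(x,t)$ and $\mu^2,\rho^2$ below it, and the graph is carried by the flow. Throughout, $d\geq1$ is the dimension of the interface, so the 3D problem is $d=2$. The dynamics depend on the two numbers
$$
A_\mu=\frac{\mu^2-\mu^1}{\mu^2+\mu^1}\in[-1,1],\qquad A_\rho=\frac{\rho^2-\rho^1}{\mu^2+\mu^1},
$$
and we assume $A_\rho>0$. The scaling $f\mapsto \ell^{-1}f(\ell x,\ell t)$ preserves the equations, the slope, and the Wiener norm
$$
\|f\|_{\Fo}=\int_{\R^d}|\xi||\hat f(\xi)|\,d\xi,\qquad f(x)=\int_{\R^d}e^{ix\cdot\xi}\hat f(\xi)\,d\xi .
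$$

Under the Rayleigh--Taylor condition the problem is locally well-posed. See \cite{CG} for equal viscosities, \cite{CCG,NP,MP} for general viscosities in Sobolev spaces, and \cite{AMW} for critical Besov spaces in 2D. Large graphs can turn over in finite time \cite{CCFGL}, so a global theory needs some restriction on the data.

For $A_\mu=0$, explicit restrictions in the Wiener norm were introduced in \cite{CCGS,CCGRS}. Cameron obtained global classical solutions for slopes below $1$ in 2D \cite{Cam1} and below $5^{-1/2}$ in 3D \cite{Cam2}. Data that are small in the critical Sobolev space are treated in \cite{CL,GL,AN}. For $|A_\mu|=1$ there is a comparison principle, and periodic Lipschitz data of any size have global Lipschitz solutions \cite{DGN1,DGN2}.

Less is known between these two cases. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS} proved, for $d=1,2$, that data $f_0\in L^2$ with $\|f_0\|_{\Fo}<k(|A_\mu|)$ have a unique global solution, and that
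\begin{equation}\label{old}
\|f\|_{\Fo}(t)+\sigma\int_0^t\|f\|_{\Ft}(\tau)\,d\tau\leq\|f_0\|_{\Fo}
\end{equation}
for some $\sigma>0$. Their constant is $k(0)\approx0.3626$, and it falls to $k(1)\approx0.0806$ in 3D and to $k(1)\approx 0.1283$ in 2D. H.~Q.~Nguyen \cite{Ng} later obtained global well-posedness in the larger space $\dot B^1_{\infty,1}$ in all dimensions, for data below an unspecified small constant. To our knowledge the explicit constants of \cite{GGPS} have remained the best available for $0<|A_\mu|<1$.

Here we find the optimal constant $k_*$ in the theorem of \cite{GGPS}. Below $k_*$ the theorem holds, in every dimension and with no $L^2$ assumption. Above $k_*$ inequality \eqref{old} fails for some Schwartz data, even with $\sigma=0$. We prove that
$$
\frac1{\sqrt{(1+|A_\mu|)(2+|A_\mu|)}}\leq k_*\leq\frac1{\sqrt2},
$$
together with a better upper bound when $A_\mu\neq0$. In 3D the admissible size is thus nearly doubled at $A_\mu=0$ and multiplied by five at $|A_\mu|=1$. At $A_\mu=0$ the new ball also contains slopes beyond the range of \cite{Cam2}.

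The Fourier approach comes from \cite{CCGS,CCGRS}. From \cite{GGPS} we take the analytic weights and the reduction to one-dimensional integrals in polar coordinates. The gain has three sources. First, we use the normal velocity as the unknown instead of the vorticity, which leaves one scalar operator, the adjoint of the double layer potential. Second, $|\hat f|$ is even, so each multilinear symbol may be averaged over the signs of its frequencies. The averages are integrals over hyperplane sections of a cube, and we estimate them with the help of Ball's theorem \cite{Ball}. Third, we deduce uniqueness from the inequality that defines $k_*$, so it costs no further smallness.

\section{Formulation in Terms of the Normal Velocity}\label{secform}

We abbreviate $\|f\|_s=\|f\|_{\dot{\mathcal F}^{s,1}}=\int|\xi|^s|\hat f|\,d\xi$. All interfaces are real valued, and $f\in\Fo$ means that $\nabla f$ has an integrable Fourier transform. Put $\delta_yf(x)=f(x)-f(x-y)$ and
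\begin{equation}\label{defK}
\K_fh(x)=\frac2{|\Sph^d|}\,\mathrm{p.v.}\!\int_{\R^d}\frac{y\cdot\nabla f(x)-\delta_yf(x)}{(|y|^2+\delta_yf(x)^2)^{(d+1)/2}}\,h(x-y)\,dy ,
\end{equation}
with the principal value taken at zero and at infinity. The contour equation is
\begin{equation}\label{muskat}
f_t=\K_f\big(A_\rho+A_\mu f_t\big).
\end{equation}

It is obtained by classical potential theory, as follows. Let $f\in H^\infty$ and $\mu^1,\mu^2>0$. Then \eqref{darcy} has a unique solution $u\in L^2$. It is smooth up to the interface from either side, and $\psi=u\cdot(-\nabla f,1)$ belongs to $H^\infty$ (see \cite{NP}). Let $u_0$ be the solution with the same interface and densities and with $\mu\equiv1$. By the Biot--Savart law (see \cite{CG}), its normal component is
$$
\frac{\rho^2-\rho^1}{|\Sph^d|}\,\mathrm{p.v.}\!\int\frac{y\cdot(\nabla f(x)-\nabla f(x-y))}{(|y|^2+\delta_yf(x)^2)^{(d+1)/2}}\,dy=\frac{\rho^2-\rho^1}2\,\K_f1 .
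$$
Indeed, in polar coordinates the two integrands differ by $\partial_r\Theta(\delta_{r\theta}f/r)\,dr\,d\theta$, where $\Theta(s)=\int_0^s(1+\tau^2)^{-(d+1)/2}d\tau$, and this integrates to zero because $\Theta$ is odd. The field $\mu u-u_0$ is curl free, and its divergence is the measure $-(\mu^2-\mu^1)\psi\,dx$ on the graph. Hence
$$
(\mu u-u_0)(Z)=-\frac{\mu^2-\mu^1}{|\Sph^d|}\int\frac{Z-(y,f(y))}{|Z-(y,f(y))|^{d+1}}\,\psi(y)\,dy .
$$
Averaging the two normal traces gives $\psi=\K_f(A_\rho+A_\mu\psi)$, which is \eqref{muskat}. The system in \cite{GGPS} computes the same function $\psi$ through a double layer potential.

By a \emph{solution} on $[0,T]$ we mean a function $f\in C([0,T];\Fo)\cap L^1(0,T;\Ft)$, with $f_t\in L^1(0,T;\Fz)$, that satisfies \eqref{muskat} for almost every $t$. In all proofs we rescale time so that $A_\rho=1$.

We now pass to the Fourier side. From here on $s_j$ are uniform on $[0,1]$, $\ep_j$ are uniform signs, all of them are independent, and $\E$ is the expectation. For odd $n$ write $\eta_J=\sum_{j\in J}\eta_j$ and $\xi=\zeta+\eta_1+\dots+\eta_n$, and define
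\begin{equation}\label{kappa}
\kappa_n(\zeta;\eta_1,\dots,\eta_n)=-\frac1{n!}\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\,|\zeta+\eta_J|^{n-2}(\zeta+\eta_J)\cdot\xi ,
\end{equation}
with the convention $0/|0|=0$. In particular $\kappa_1=-(|\xi|-\xi\cdot\zeta/|\zeta|)$.

\begin{lemma}\label{symbols}
For $d=1$ and nonzero $b_1,\dots,b_n$,
\begin{equation}\label{sgnform}
\frac{\kappa_n(z;b)}{b_1\cdots b_n}=\frac1n\sum_{i=1}^n\E\Big[\sgn\Big(z+\sum_{j\neq i}s_jb_j\Big)-\sgn\Big(z+\sum_{j}s_jb_j\Big)\Big].
\end{equation}
If $n\geq3$ and $\varrho_b$ is the density of $\sum s_jb_j$, then also
\begin{equation}\label{densform}
\frac{\kappa_n(z;b)}{b_1\cdots b_n}=-\frac2n\Big(z+\sum_jb_j\Big)\varrho_b(-z).
\end{equation}
In any dimension, with $\gamma_n=\int_{\Sph^{d-1}}|\theta_1|^nd\theta$,
\begin{equation}\label{rot}
\kappa_n(\zeta;\eta)=\frac1{\gamma_n}\int_{\Sph^{d-1}}\kappa_n(\theta\cdot\zeta;\theta\cdot\eta_1,\dots,\theta\cdot\eta_n)\,d\theta,\qquad|\kappa_n|\leq2\prod_j|\eta_j| .
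\end{equation}
If $\|f\|_1<1$ and $h\in\R+\Fz$, the principal value \eqref{defK} exists in $\Fz$, and
\begin{equation}\label{Kseries}
\K_fh(x)=\sum_{n\ \mathrm{odd}}\int e^{ix\cdot\xi}\kappa_n(\zeta;\eta)\,\hat h(\zeta)\prod_{j=1}^n\hat f(\eta_j)\,d\zeta\, d\eta .
\end{equation}
\end{lemma}

The averages of the sign function in \eqref{sgnform} are the well-known symbols of the Calder\'on commutators; see for instance \cite{Mu}.

\begin{proof}
Let $\Delta_jG(z)=G(z+b_j)-G(z)$, $\Delta=\Delta_1\cdots\Delta_n$ and $F(z)=|z|^{n-2}z$. For $d=1$, expanding the differences gives
$$
n!\,\kappa_n=-\xi\,\Delta F=\sum_ib_i\Big(\prod_{j\ne i}\Delta_j\Big)F-\Delta(zF).
$$
We have $\Delta_1\cdots\Delta_mG=b_1\cdots b_m\,\E\, G^{(m)}(z+\sum_{j\le m}s_jb_j)$, while $F^{(n-1)}=(n-1)!\sgn$ and $(zF)^{(n)}=n!\sgn$. So the last expression gives \eqref{sgnform} and the middle one gives \eqref{densform}.

Differentiating $\int|\theta\cdot\zeta|^nd\theta=\gamma_n|\zeta|^n$ shows that $\int F(\theta\cdot\zeta)\,\theta\,d\theta=\gamma_n|\zeta|^{n-2}\zeta$. This proves the identity in \eqref{rot}. The bound follows from \eqref{sgnform} and H\"older's inequality in the form
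\begin{equation}\label{holder}
\int_{\Sph^{d-1}}\prod_{j=1}^n|\theta\cdot\eta_j|\,d\theta\leq\gamma_n\prod_{j=1}^n|\eta_j| .
\end{equation}

Since $\|\nabla f\|_{L^\infty}<1$, we may expand the denominator in any truncation of \eqref{defK}. For $n=2j+1$ we have $\gamma_n=2\pi^{(d-1)/2}j!/\Gamma(j+\frac{d+1}2)$, and therefore $|\Sph^d|^{-1}\binom{-(d+1)/2}{j}=(-1)^j/(\pi\gamma_n)$. The term of degree $n$ is thus
$$
\frac{(-1)^j}{\pi\gamma_n}\int_{\Sph^{d-1}}\!\mathrm{p.v.}\!\int_\R(\partial_\theta f(x)-D)D^{n-1}h(x-r\theta)\frac{dr}r\,d\theta,\quad D=\int_0^1\partial_\theta f(x-sr\theta)\,ds .
$$
Insert the Fourier integrals of $\nabla f$ and $h$, use $\mathrm{p.v.}\int e^{-irc}dr/r=-i\pi\sgn c$, and symmetrize in $\eta$. By \eqref{sgnform} and \eqref{rot} the result is the $n$-th term of \eqref{Kseries}. The truncated $r$-integrals are uniformly bounded, so \eqref{holder} and dominated convergence justify removing the truncation in the whole series.
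\end{proof}

Solving \eqref{muskat} for $f_t$ by a Neumann series, whose convergence is proved in Section~\ref{secK}, we obtain
\begin{equation}\label{semilinear}
f_t=\psi(f):=\sum_{l\geq1}A_\mu^{l-1}\K_f^l1=-\Lambda f+\N(f),\qquad\widehat{\Lambda f}=|\xi|\hat f .
\end{equation}
The part of $\psi(f)$ of degree $n$ is $\int e^{ix\cdot\sum\xi_j}m_n(\xi_1,\dots,\xi_n)\prod\hat f(\xi_j)\,d\xi_j$. Its symmetric symbol is given by the recursion
\begin{equation}\label{rec}
m_n=\sum_{\substack{J\subset\{1,\dots,n\}\\|J|\ \mathrm{odd}}}\binom n{|J|}^{-1}\kappa_{|J|}\Big(\sum_{i\notin J}\xi_i;(\xi_j)_{j\in J}\Big)\,\tilde m_{n-|J|}\big((\xi_i)_{i\notin J}\big),
\end{equation}
where $\tilde m_0=1$ and $\tilde m_i=A_\mu m_i$ for $i\geq1$. For example,
$$
m_1=-|\xi_1|,\qquad m_2=\tfrac12A_\mu|\xi_1+\xi_2|\big(|\xi_1|+|\xi_2|-|\xi_1+\xi_2|\big).
$$
Each $m_n$ vanishes when $\sum\xi_j=0$, and the only discontinuity in \eqref{kappa} is that of $\kappa_1$ at $\zeta=0$. By induction, then,
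$$
M_n=\frac{m_n}{|\xi_1|\cdots|\xi_n|}
$$
is bounded and continuous on $(\R^d\setminus\{0\})^n$. It is unchanged when all the $\xi_j$ change sign, and it is multiplied by $(-1)^{n-1}$ when $A_\mu$ changes sign.

\section{Main Results}

For a positive measure $\omega$ on $\R^d$, let $|\omega|_0$ be its mass and $|\omega|_1=\int|\xi|\,d\omega$. Call a nonzero positive measure $\lambda$ on $\R^d\setminus\{0\}$ \emph{admissible} if it is even and $|\lambda|_0+|\lambda|_1<\infty$. The model is $\lambda_f=|\xi||\hat f|\,d\xi$, for which $|\lambda_f|_0=\|f\|_1$ and $|\lambda_f|_1=\|f\|_2$. Define
\begin{equation}\label{defQ}
Q(\lambda)=\sum_{n\geq2}\int|\xi_1+\dots+\xi_n|\,|M_n|\,d\lambda^{\otimes n},\qquad\Phi(k)=\sup_{|\lambda|_0\leq k}\frac{Q(\lambda)}{|\lambda|_1},
\end{equation}
the supremum being over admissible measures, and
$$
k_*=k_*(d,|A_\mu|)=\sup\{k>0:\Phi(k)\leq1\}.
$$
We also use the analytic norms $\|f\|_{s,\nu}(t)=\int|\xi|^se^{\nu t|\xi|}|\hat f(\xi,t)|\,d\xi$.

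\begin{thm}[Existence, Uniqueness and Analyticity]\label{main}
Let $d\geq1$, $A_\rho>0$ and $|A_\mu|\leq1$. Suppose $\|f_0\|_{\Fo}<k_*$, and set $\sigma=A_\rho(1-\|f_0\|_{\Fo}/k_*)$. For every $T>0$, equation \eqref{muskat} has exactly one solution on $[0,T]$ with $f(0)=f_0$. For $0\leq\nu\leq\sigma$ and $t\ge0$ it satisfies
\begin{equation}\label{lyap}
\|f\|_{1,\nu}(t)+(\sigma-\nu)\int_0^t\|f\|_{2,\nu}(\tau)\,d\tau\leq\|f_0\|_{\Fo}.
\end{equation}
If in addition $f_0\in L^2$, then $\|f\|_{L^2}(t)\leq\|f_0\|_{L^2}$.
\end{thm}

\begin{thm}[Size of the Constant]\label{size}
Write $a=|A_\mu|$. In every dimension,
$$
\frac1{\sqrt{(1+a)(2+a)}}\leq k_*(d,a)\leq\bar k(a)\leq\frac1{\sqrt2}.
$$
Here $\bar k(a)$ is the root in $(0,1)$ of
\begin{equation}\label{kbar}
\frac{R(k)}{1-k^2}+a\int_0^k\frac{R(s)\,ds}{(1-s^2)^2}=2,\quad R(k)=\sqrt{1-k^2}\,\cosh\big(\sqrt{1-a^2}\,\artanh k\big).
\end{equation}
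In particular $k_*(d,0)=1/\sqrt2$. Moreover $\bar k(a)<1/\sqrt2$ for $a>0$, and $\bar k(1)=3/5$.
\end{thm}

\begin{thm}[Optimality]\label{sharp}
For every $k>k_*$ there is a real Schwartz function $f_0$ with $\|f_0\|_{\Fo}<k$ such that every solution starting from $f_0$ satisfies $\|f\|_{\Fo}(t)>\|f_0\|_{\Fo}$ for all small $t>0$.
\end{thm}

At the two ends of the range of Atwood numbers, the constants compare as follows.
\begin{center}
\medskip
\begin{tabular}{c|c|c|c}
 & \cite{GGPS}, 3D & \cite{GGPS}, 2D & $k_*$, any dimension\\ \hline
$A_\mu=0$ & $0.3626$ & $0.3626$ & $0.7071\dots$\\
$|A_\mu|=1$ & $0.0806$ & $0.1283$ & between $0.4082$ and $0.6$
\end{tabular}
\medskip
\end{center}

\begin{remark}
For $A_\mu\neq0$ we have not found a closed form for $k_*$, and the two bounds in Theorem~\ref{size} do not meet. Also, Theorem~\ref{sharp} shows that $k_*$ is optimal for the theorem as stated, with the inequality \eqref{old}. It does not say that larger solutions become singular.
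\end{remark}

Section~\ref{secK} contains the estimates on $\K_f$, and Section~\ref{secsize} proves Theorem~\ref{size}. The proof of Theorem~\ref{main} occupies Sections~\ref{secan}--\ref{secreg}. Theorem~\ref{sharp} is proved in Section~\ref{secsharp}.

\section{A Priori Estimates on $\K_f$}\label{secK}

We start with the term of degree one. The next lemma says that, after averaging over a sign, the worst input frequency is $\zeta=0$.

\begin{lemma}\label{first}
Let $w\in C^1([0,\infty))$ satisfy $r|w'(r)|\leq w(r)$. Then
\begin{equation}\label{first1}
\E\,|\kappa_1(\zeta;\ep\eta)|\,w(|\zeta+\ep\eta|)\leq|\eta|\,w(|\eta|).
\end{equation}
Moreover, with $h_b(r)=\sqrt{r^2+b^2}-r$,
\begin{equation}\label{first2}
\E\,|\kappa_1(\zeta;\ep\eta)|\leq h_{|\eta|}(|\zeta|).
\end{equation}
\end{lemma}

\begin{proof}
Both are equalities at $\zeta=0$. Let $\zeta=ze$ with $|e|=1$ and $z>0$, and put $\xi=ze+\eta$ and $r=|\xi|$. Then $|\kappa_1(\zeta;\eta)|=r-\xi\cdot e$, and wherever $r\neq0$,
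$$
\frac d{dz}\big[(r-\xi\cdot e)w(r)\big]=\frac{r-\xi\cdot e}{r}\big(w'(r)\,\xi\cdot e-w(r)\big)\leq0 .
$$
Hence $|\kappa_1|w(r)\leq(|\eta|-\eta\cdot e)w(|\eta|)$, and averaging over $\pm\eta$ gives \eqref{first1}. The left side of \eqref{first2} equals $\frac12(|\zeta+\eta|+|\zeta-\eta|)-|\zeta|$, so \eqref{first2} follows from the Cauchy--Schwarz inequality.
\end{proof}

For the higher terms we use Ball's theorem \cite{Ball}: every hyperplane section of the unit cube has volume at most $\sqrt2$. Equivalently, if $w_j$ are independent and uniform on $[-1,1]$, the density of $\sum b_jw_j$ is at most $(2\sum b_j^2)^{-1/2}$. We also use that such a density is even and nonincreasing on $[0,\infty)$, being even and log-concave.

\begin{lemma}\label{cube}
Let $C_3=\frac{13}{12}$, and $C_n=1+\frac{n-1}{12}$ for $n\geq5$. For odd $n\geq3$,
$$
\E|\kappa_n(\zeta;\ep_1\eta_1,\dots,\ep_n\eta_n)|\leq\frac{C_n}n\prod_j|\eta_j| .
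$$
When $\zeta=0$ the same holds with $1$ in place of $C_n$.
\end{lemma}

\begin{proof}
By \eqref{rot} and \eqref{holder} it suffices to treat $d=1$. The symbol vanishes if some $\eta_j$ does. By \eqref{densform}, symmetry and scaling, we must therefore bound
$$
I(z)=2\,\E\,\Big|z+\sum_j\ep_jb_j\Big|\,\varrho_{(\ep_1b_1,\dots,\ep_nb_n)}(-z)\qquad\text{for }1=b_1\geq b_2,\dots,b_n>0 .
$$
The variables $w_j=\ep_js_j$ and $v_j=\ep_j(1-s_j)$ are uniform on $[-1,1]$, and $w_j+v_j=\ep_j$. Put
$$
Y=z+\sum_{j\geq2}b_jw_j,\qquad V=\sum_{j\geq2}b_jv_j,\qquad\beta^2=\sum_{j\geq2}b_j^2 .
$$
Then $Y-z$ and $V$ have the same law, and $\E V^2=\beta^2/3$.

\emph{General $z$.} The equation $Y+w_1=0$ forces $|Y|<1$ and $\ep_1=-\sgn Y$. Integrating in $w_1$ we get
$$
I(z)=\E\big[\mathbf 1_{|Y|<1}\,|Y-\sgn Y+V|\big]\leq\E(1-|Y|)_++\E|V| .
$$
The first term on the right is largest at $z=0$, because it is the convolution of two even functions that are nonincreasing on $[0,\infty)$. Thus
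$$
I(z)\leq\E\big[(1-|V|)_++|V|\big]=1+\E(|V|-1)_+ .
$$
Since $(|v|-1)_+\leq v^2/4$, this is at most $1+(n-1)/12$. For $n=3$ the last expectation is even and convex in each $b_j$. It is therefore at most its value at $b_2=b_3=1$, which is $\frac12\int_1^2(v-1)(2-v)\,dv=\frac1{12}$.

\emph{The case $z=0$.} Write $\langle G\rangle=\E[G\,\delta(\sum_jb_jw_j)]$. This is an integral over the central section of $[-1,1]^n$ orthogonal to $b$. On that section $\sum\ep_jb_j=\sum b_jv_j$, so
$$
I(0)^2=4\Big\langle\Big|\sum_jb_jv_j\Big|\Big\rangle^2\leq4\langle1\rangle\sum_{i,j}b_ib_j\langle v_iv_j\rangle .
$$
For $i\neq j$ let $p_{ij}$ be the density of $\sum_{l\neq i,j}b_lw_l$. Averaging over $\ep_i$ and $\ep_j$ gives
$$
\langle v_iv_j\rangle=\tfrac12\E\,(1-s_i)(1-s_j)\big[p_{ij}(b_is_i+b_js_j)-p_{ij}(b_is_i-b_js_j)\big]\leq0 .
$$
Hence $I(0)^2\leq4\langle1\rangle\sum_jb_j^2\langle v_j^2\rangle$. Also $\langle v_j^2\rangle\leq\frac13\sup p_j$, where $p_j$ is the density of $\sum_{l\neq j}b_lw_l$.

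Suppose $\beta\geq1$. Ball's theorem gives $\langle1\rangle\leq(\sqrt2|b|)^{-1}$ and $\sup p_j\leq(\sqrt2\beta)^{-1}$ for every $j$. As $|b|^2=1+\beta^2\leq2\beta^2$, we get $I(0)^2\leq2|b|/(3\beta)<1$.

Suppose $\beta\leq1$. Any sum containing $w_1$ has density at most $\frac12$. So $\langle1\rangle\leq\frac12$, and $\langle v_j^2\rangle\leq\frac16$ for $j\geq2$. Furthermore $\langle v_1^2\rangle=\frac12\E(1-|Y|)_+^2\leq\frac12\E(1-|V|)^2$. Therefore
$$
I(0)^2\leq1-2\E|V|+\tfrac23\beta^2 .
$$
By H\"older's inequality and $\E V^4\leq3(\E V^2)^2$ we have $\E|V|\geq(\E V^2/3)^{1/2}=\beta/3$. Hence $I(0)\leq1$ in this case too.
\end{proof}

We now sum these bounds. With both sums over odd $n\geq3$, set
$$
S(k)=\sum\frac{k^n}n,\qquad T(k)=\sum C_n\frac{k^n}n .
$$
Since $C_n/n\leq4/15$ for $n\geq5$, we have $S(k)\leq kS_0(k^2)$ and $T(k)\leq kT_0(k^2)$, where
\begin{equation}\label{ST}
S_0(q)=\frac q3+\frac{q^2}{5(1-q)},\qquad T_0(q)=\frac{13q}{36}+\frac{4q^2}{15(1-q)} .
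\end{equation}
Fix an admissible $\lambda$. For a positive measure $\omega$, let $K_n\omega$ be the image of
$$
\frac{|\kappa_n(\zeta;\eta)|}{|\eta_1|\cdots|\eta_n|}\,d\omega(\zeta)\,d\lambda^{\otimes n}(\eta)
$$
under $(\zeta,\eta)\mapsto\zeta+\sum\eta_j$. Put $K'=\sum_{n\geq3}K_n$ and $K=K_1+K'$. Note that $K_1\delta_0=\lambda$.

\begin{prop}\label{Kest}
If $|\lambda|_0\leq k<1$, then
\begin{gather}
|K_1\omega|_0\leq k|\omega|_0,\qquad|K_1^2\omega|_0\leq\tfrac12k^2|\omega|_0,\qquad|K_1\omega|_1\leq|\lambda|_1|\omega|_0,\label{K1}\\
|K'\delta_0|_0\leq S(k),\qquad|K'\delta_0|_1\leq S'(k)|\lambda|_1,\label{K2}\\
|K'\omega|_0\leq T(k)|\omega|_0,\qquad|K'\omega|_1\leq T'(k)|\lambda|_1|\omega|_0+T(k)|\omega|_1.\label{K3}
\end{gather}
\end{prop}

\begin{proof}
As $\lambda$ is even, every integrand may be averaged over the signs of the $\eta_j$. Then \eqref{K2} and \eqref{K3} follow from Lemma~\ref{cube} and $|\xi|\leq|\zeta|+\sum|\eta_j|$. The first and third bounds in \eqref{K1} are \eqref{first1} with $w=1$ and $w=r$.

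For the second bound apply \eqref{first2}, and then \eqref{first1} with $w=h_b$. This weight is allowed because $h_b'=-h_b/\sqrt{r^2+b^2}$. We find
$$
|K_1^2\omega|_0\leq|\omega|_0\iint\frac{h_{|\eta'|}(|\eta|)}{|\eta'|}\,d\lambda(\eta)\,d\lambda(\eta').
$$
Symmetrize in $\eta,\eta'$ and use
$$
\frac{h_b(r)}b+\frac{h_r(b)}r=\frac{(r+b)\sqrt{r^2+b^2}-r^2-b^2}{rb}\leq1,
$$
which holds because $(r^2+b^2+rb)^2-(r+b)^2(r^2+b^2)=r^2b^2$.
\end{proof}

We close the section with some cruder consequences on a larger ball. Let
$$
k_1=0.72,\qquad g(k)=k+T(k),\qquad\frac1{1-g(k)}=\sum_{n\geq0}c_nk^n .
$$
By \eqref{ST}, $g(k_1)<0.97$, so $\sum n^2c_nk_1^n<\infty$. In \eqref{rec}, average first over the signs indexed by $J$. Lemmas~\ref{first} and~\ref{cube} and induction give
\begin{equation}\label{cn}
\E|M_n(\ep_1\xi_1,\dots,\ep_n\xi_n)|\leq c_n .
\end{equation}
If $\|f\|_1\leq k_1$, Proposition~\ref{Kest} with $\lambda=\lambda_f$ shows that $\K_f$ has norm at most $g(k_1)<1$ on $\Fz$. On this ball \eqref{muskat} is therefore equivalent to \eqref{semilinear}. By \eqref{cn}, for $f$ and $\tilde f$ in the ball,
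\begin{equation}\label{crude}
\|\psi(f)-\psi(\tilde f)\|_0\leq C\|f-\tilde f\|_1,\qquad\|\psi(f)\|_1\leq C\|f\|_2 .
\end{equation}
The second bound shows that, on this ball, the continuity in time required of a solution is automatic.

\section{Size of the Constant $k_*$}\label{secsize}

This section proves Theorem~\ref{size}. For $0<\theta\leq1$ we have $Q(\theta\lambda)\leq\theta^2Q(\lambda)$, and so $\Phi(\theta k)\leq\theta\Phi(k)$. It follows that
\begin{equation}\label{Phi}
\Phi(k)\leq k/k_*<1\qquad\text{for }k<k_* .
\end{equation}

\subsection*{The lower bound}
Let $k=((1+a)(2+a))^{-1/2}$, $p=ak$ and $q=k^2$. Then $(p,q)$ lies in the rectangle $[0,6^{-1/2}]\times[\frac16,\frac12]$. Let $\lambda$ be admissible with $|\lambda|_0\leq k$. We must show that $Q(\lambda)\leq|\lambda|_1$.

Consider the measure $\Psi=\sum_{l\geq1}a^{l-1}K^l\delta_0$. Proposition~\ref{Kest} gives $|K^l\delta_0|_0\leq g^l$ and $|K^l\delta_0|_1\leq lg^{l-1}g'|\lambda|_1$, so $|\Psi|_0$ and $|\Psi|_1$ are finite. By \eqref{rec} and induction, the part of $\Psi$ of degree $n$ in $\lambda$ dominates the image of $|M_n|\,d\lambda^{\otimes n}$ under $(\xi_j)\mapsto\sum\xi_j$. Hence $Q(\lambda)\leq|\Psi-\lambda|_1$. Moreover
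\begin{equation}\label{Psi}
\Psi=\lambda+K'\delta_0+aK_1\Psi+aK'\Psi .
\end{equation}

We first bound $y=a|\Psi|_0$. Iterating \eqref{Psi},
$$
\Psi=\sum_{j\geq0}(aK_1)^j\big(K_1\delta_0+K'\delta_0+aK'\Psi\big).
$$
By \eqref{K1}, $(aK_1)^j$ multiplies mass by at most $2^{-\lfloor j/2\rfloor}p^j$. These numbers add up to $G=(1+p)/(1-p^2/2)$. Thus $y\leq G-1+Gp(S_0+T_0y)$, where $S_0,T_0$ are evaluated at $q$. That is,
$$
y\leq pB,\qquad B=\frac{1+p/2+(1+p)S_0}{1-p^2/2-p(1+p)T_0}.
$$
The denominator exceeds $0.7$ on the whole rectangle.

Next, $S'(k)=q/(1-q)$ and $1+T'(k)=e(q)/(1-q)$, with
$$
e(q)=1+\frac q{6(1-q)}-\frac{q(1-q)}{12}.
$$
Taking first moments in \eqref{Psi} and using \eqref{K1}--\eqref{K3},
$$
(1-pT_0)\,|\Psi-\lambda|_1\leq\Big(\frac{q+e(q)y}{1-q}+pT_0\Big)|\lambda|_1 .
$$
So it suffices to have $pF(p,q)\leq1-2q$, where
$$
F(p,q)=e(q)B+2(1-q)T_0 .
$$
Our choice of $k$ means $(p+k)(p+2k)=1$, that is, $1-2q=p(p+3k)$. It remains to check that
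\begin{equation}\label{goal}
F(p,q)\leq p+3k .
\end{equation}

The Taylor coefficients of $F$ are nonnegative. Indeed, the only negative term is the last one in $2(1-q)T_0=\frac{13}{18}q-\frac{17}{90}q^2$, and it is absorbed by the term $q^2/4$ of $e(q)$. Hence $F$ is convex in each variable separately. The function
$$
L(p,q)=0.92+1.7q+p\,(0.28+4.5q)
$$
is affine in each variable, and the values at the corners, to four decimals, are
$$
\begin{array}{c|cccc}
(p,q)&(0,\frac16)&(0,\frac12)&(6^{-1/2},\frac16)&(6^{-1/2},\frac12)\\[2pt]\hline
F&1.2005&1.7653&1.6202&2.7725\\
L&1.2033&1.7700&1.6238&2.8029
\end{array}
$$
Therefore $F\leq L$ on the rectangle. Finally $p=\sqrt{1+k^2/4}-\frac32k\leq1-1.4k$, and $k=0.4+s$ with $s>0$. Hence
\begin{align*}
p+3k-L&\geq3k-0.92-1.7k^2-(1-1.4k)(4.5k^2-0.72)\\
&=0.008+0.056s+1.36s^2+6.3s^3>0 .
\end{align*}
This proves \eqref{goal}. So $\Phi(k)\leq1$, and $k_*\geq k$.

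\subsection*{The upper bound}
We test $\Phi$ on widely separated frequencies along a line, where \eqref{kappa} reduces to the one-dimensional symbol. Take $\xi_j=b_je_1$ with $\sgn b_j=\ep_j$, let $|b_{j+1}/b_j|\to\infty$, and set $\ep_0=0$. By \eqref{sgnform}, the factor $\kappa_{|J|}$ in \eqref{rec}, divided by $\prod_{j\in J}b_j$, tends to $(\ep_{n-1}-\ep_n)/|J|$ if $n\in J$ and to $0$ otherwise. By induction $m_n/(b_1\cdots b_n)$ has a limit $\ell_n(\ep_1,\dots,\ep_n)$. Put $r_0=1$ and $r_n=A_\mu\ell_n$. Since $j\binom nj=n\binom{n-1}{j-1}$, the recursion becomes
\begin{equation}\label{lac}
n\ell_n=(\ep_{n-1}-\ep_n)\,u_{n-1},\qquad u_m=\sum_{\substack{I\subset\{1,\dots,m\}\\m-|I|\ \mathrm{even}}}\binom m{|I|}^{-1}r_{|I|}\big((\ep_i)_{i\in I}\big).
\end{equation}
In particular $n\E|\ell_n|=\E|u_{n-1}|$.

Let $\lambda=\frac k{2H}\sum_{j=1}^H(\delta_{N^je_1}+\delta_{-N^je_1})$. In $Q(\lambda)$ keep only the tuples whose lengths are distinct and include $N^H$. Letting $N\to\infty$ we obtain
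$$
\Phi(k)\geq\sum_{n\ge2}n!\binom{H-1}{n-1}\Big(\frac kH\Big)^{n-1}\E|\ell_n| .
$$
Letting $H\to\infty$, Fatou's lemma gives
\begin{equation}\label{Philow}
\Phi(k)\geq\sum_{m\geq1}k^m\,\E|u_m| .
\end{equation}

Consider the series
$$
R=\sum_{m\geq0}k^m\E r_m,\qquad U=\sum_{m\geq0}k^m\E u_m,\qquad V=\sum_{m\geq1}k^m\E[\ep_mu_m],
$$
which converge for $|k|\leq k_1$ by \eqref{cn}. From \eqref{lac} we read off $U=R/(1-k^2)$, $R'=A_\mu V$, and $i\,\E[\ep_ir_i]=-A_\mu\E u_{i-1}$. Only sets $I$ containing $m$ contribute to $\E[\ep_mu_m]$, and they form a fraction $i/m$ of the sets of size $i$. Thus $m\E[\ep_mu_m]=\sum i\,\E[\ep_ir_i]$, summed over $1\le i\leq m$ with $m-i$ even. This says that
$$
V'=-\frac{A_\mu U}{1-k^2}=-\frac{A_\mu R}{(1-k^2)^2}.
$$
So $R''=-a^2R/(1-k^2)^2$ with $R(0)=1$ and $R'(0)=0$. The substitution $k=\tanh\vartheta$ shows that $R$ is the function in \eqref{kbar}. As $U$ is even and $V$ is odd, \eqref{Philow} yields
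$$
1+\Phi(k)\geq U(k)+W(k),\qquad W(k)=|V(k)|=a\int_0^k\frac{R(s)\,ds}{(1-s^2)^2}.
$$
The function $U+W$ is the left side of \eqref{kbar}, and it increases from $1$. The function $W$ is convex, so $R=1-a\int_0^kW\geq1-akW/2$. At $k=1/\sqrt2$ this gives $U+W\geq2+(1-ak)W$. Hence $\bar k(a)\leq1/\sqrt2$, with strict inequality if $a>0$. Since $\Phi(\bar k)\geq1$, \eqref{Phi} shows that $k_*\leq\bar k$. For $a=1$ we have $U+W=\sqrt{(1+k)/(1-k)}$, so $\bar k(1)=3/5$. Theorem~\ref{size} is proved. \qed

In particular $k_*<k_1$, so \eqref{semilinear} and \eqref{crude} are available up to and slightly beyond $k_*$.

\section{Instant Analyticity}\label{secan}

Until the end of Section~\ref{secreg}, let $k=\|f_0\|_1<k_*$ and $\sigma=1-k/k_*$. Let $P_N$ be the Fourier projection onto $|\xi|\leq N$, and consider
\begin{equation}\label{trunc}
\partial_tf^N=P_N\psi(f^N),\qquad f^N(0)=P_Nf_0 .
\end{equation}

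\begin{prop}\label{apriori}
Problem \eqref{trunc} has a global solution, and it satisfies \eqref{lyap}. Every solution of \eqref{muskat} with datum $f_0$ satisfies \eqref{lyap} with $\nu=0$.
\end{prop}

\begin{proof}
By \eqref{crude}, Picard's theorem gives a solution in $P_Nf_0+P_N\Fz$, which continues as long as $\|f^N\|_1$ stays below $k_*$. The weight $e^{\nu t|\xi|}$ is even and submultiplicative, so for any real $f$,
$$
\|\N(f)\|_{1,\nu}\leq Q\big(e^{\nu t|\xi|}\lambda_f\big)\leq\Phi\big(\|f\|_{1,\nu}\big)\|f\|_{2,\nu}.
$$
Also $\partial_t|\hat f^N|\leq-|\xi||\hat f^N|+|\widehat{\N(f^N)}|$ almost everywhere. Let $\nu<\sigma$ and $y(t)=\|f^N\|_{1,\nu}(t)$. By \eqref{Phi}, while $y<k_*$,
$$
y'\leq-\big(1-\nu-y/k_*\big)\|f^N\|_{2,\nu}.
$$
Since $y(0)\leq k<(1-\nu)k_*$, a continuity argument shows that $y$ is nonincreasing. The factor in parentheses is then at least $\sigma-\nu$. This gives global existence and \eqref{lyap}, and the case $\nu=\sigma$ follows by monotone convergence. With $\nu=0$ the same computation applies to a solution of \eqref{muskat}, because it lies in $C([0,T];\Fo)\cap L^1(0,T;\Ft)$.
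\end{proof}

\section{$L^2$ Maximum Principle}

\begin{prop}\label{L2}
If $f_0\in L^2$, then $\|f^N\|_{L^2}(t)\leq\|f_0\|_{L^2}$ for all $t\geq0$.
\end{prop}

\begin{proof}
Use $\psi(f)=\K_f(1+A_\mu\psi(f))$, the pointwise bound in \eqref{rot}, and Young's inequality with one gradient placed in $L^2$. Together with \eqref{crude} this gives, for $\|f\|_1,\|\tilde f\|_1\leq k_1$,
$$
\|\psi(f)-\psi(\tilde f)\|_{L^2}\leq C\|\nabla(f-\tilde f)\|_{L^2}+C\|\nabla\tilde f\|_{L^2}\|f-\tilde f\|_1 .
$$
So the right side of \eqref{trunc} is locally Lipschitz in $P_NL^2\subset\Fz$ and grows at most linearly there. Hence $f^N\in C^1([0,\infty);P_NL^2)$, and in particular $f^N(t)\in H^\infty$.

Let $f\in H^\infty$ with $\|f\|_1\leq k_1$, and let $|A_\mu|<1$. By Section~\ref{secform} and the invertibility of $1-A_\mu\K_f$, the function $\psi(f)$ is the normal component of the Darcy velocity $u$. In each phase $\mu u=-\nabla(P+\rho x_{d+1})$, and $P$ is continuous across the interface. Green's formula, as in \cite{GGPS}, gives
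$$
(\rho^2-\rho^1)\int_{\R^d}f\,\psi(f)\,dx=-\int_{\R^{d+1}}\mu|u|^2\leq0 .
$$
The inequality $\int f\psi(f)\leq0$ extends to $|A_\mu|=1$ by continuity in $A_\mu$. Therefore $\frac d{dt}\|f^N\|_{L^2}^2=2\int f^N\psi(f^N)\leq0$.
\end{proof}

\section{Uniqueness}\label{secuniq}

The estimate for differences comes from testing the definition of $k_*$ on a measure with one extra pair of atoms.

\begin{prop}\label{diff}
Let $\|f\|_1,\|\tilde f\|_1\leq k<k_*$ and $w=f-\tilde f$. There is a constant $C$, depending only on $k_*-k$, such that
$$
\|\N(f)-\N(\tilde f)\|_0\leq\|w\|_1+C\big(\|f\|_2+\|\tilde f\|_2\big)\|w\|_0 .
$$
\end{prop}

\begin{proof}
Let $h$ be a convex combination of $f$ and $\tilde f$, and let $\lambda=\lambda_h$. The symbols are symmetric, so the derivative of $\N$ at $h$ satisfies
$$
\|D\N(h)w\|_0\leq\int|\zeta|\,\Gamma(\zeta)|\hat w(\zeta)|\,d\zeta,\qquad\Gamma(\zeta)=\sum_{n\geq2}n\int|M_n(\zeta,\cdot)|\,d\lambda^{\otimes(n-1)} .
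$$
Fix $\zeta\neq0$, and put $\tau=(k_*-k)/2$ and $\lambda'=\lambda+\frac\tau2(\delta_\zeta+\delta_{-\zeta})$. Then $|\lambda'|_0<k_*$, so
$$
Q(\lambda')\leq|\lambda'|_1=|\lambda|_1+\tau|\zeta| .
$$
On the other hand, expand $(\lambda')^{\otimes n}$ and keep the terms with exactly one factor from the added atoms. The atoms $\zeta$ and $-\zeta$ contribute equally, since $M_n$ and $\lambda$ are even. Using $|\zeta+\xi_2+\dots+\xi_n|\geq|\zeta|-\sum_{j\geq2}|\xi_j|$ and \eqref{cn},
$$
Q(\lambda')\geq\tau|\zeta|\,\Gamma(\zeta)-\tau|\lambda|_1\sum_{n\geq2}n(n-1)c_nk_1^{n-2} .
$$
Hence $|\zeta|\Gamma(\zeta)\leq|\zeta|+C\|h\|_2$. Integrating along the segment from $\tilde f$ to $f$ finishes the proof.
\end{proof}

Let $f$ and $\tilde f$ be two solutions with datum $f_0$. By Proposition~\ref{apriori} both stay in the ball of radius $k$. Their difference $w$ lies in $\Fz$ and vanishes at $t=0$. The dissipation cancels the term $\|w\|_1$ in Proposition~\ref{diff}, and we get
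$$
\frac d{dt}\|w\|_0\leq C\big(\|f\|_2+\|\tilde f\|_2\big)\|w\|_0 .
$$
The coefficient is integrable in time, so $w=0$ by Gronwall's inequality.

\section{Removing the Regularization}\label{secreg}

For $N<N'$ the difference $w=f^N-f^{N'}$ satisfies $\|w\|_0(0)\leq k/N$ and
$$
w_t+\Lambda w=P_N\big(\N(f^N)-\N(f^{N'})\big)-(P_{N'}-P_N)\N(f^{N'}).
$$
The last term has $\Fz$ norm at most $N^{-1}\|\N(f^{N'})\|_1\leq N^{-1}\|f^{N'}\|_2$. By Proposition~\ref{apriori}, $\int_0^\infty\|f^N\|_2\,dt\leq k/\sigma$ for every $N$. So Proposition~\ref{diff} and Gronwall's inequality give
$$
\sup_{t\geq0}\|f^N-f^{N'}\|_0\leq C/N .
$$
Thus $f^N-f_0$ converges in $\Fz$, uniformly in time, to a limit $f-f_0$. Fatou's lemma passes \eqref{lyap} and Proposition~\ref{L2} to $f$.

Taking $\nu=\sigma$ in \eqref{lyap} bounds $\|f^N\|_2(t)$ and $\|f\|_2(t)$ by $k/(\sigma t)$. As $\|w\|_1^2\leq\|w\|_0\|w\|_2$, we get $f^N(t)\to f(t)$ in $\Fo$ for every $t>0$. By \eqref{crude} and dominated convergence,
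$$
f(t)=f_0+\int_0^t\psi(f(\tau))\,d\tau .
$$
By \eqref{crude} and \eqref{lyap} the integrand lies in $L^\infty(0,\infty;\Fz)\cap L^1(0,\infty;\Fo)$. Hence $f$ is continuous in $\Fo$ and solves \eqref{muskat}. With Section~\ref{secuniq}, this proves Theorem~\ref{main}. \qed

\section{Growth of the Norm Above $k_*$}\label{secsharp}

We prove Theorem~\ref{sharp}. It is enough to find a real $f_0$ with $\hat f_0\in C_c^\infty$ and $\|f_0\|_1<\min(k,k_1)$ such that, with $\Sigma=\operatorname{supp}\hat f_0$,
\begin{equation}\label{excess}
\int_{\Sigma^c}|\xi||\widehat{\N(f_0)}|\,d\xi-\int_\Sigma|\xi||\widehat{\N(f_0)}|\,d\xi>\|f_0\|_2 .
\end{equation}
Indeed, by continuity and \eqref{crude}, any solution with this datum satisfies
$$
\hat f(t)=(1-t|\xi|)\hat f_0+t\,\widehat{\N(f_0)}+o(t)\quad\text{in }L^1 .
$$
Integrating $|\xi||\hat f(t)|$ over a fixed large ball and using \eqref{excess}, we get $\|f\|_1(t)\geq\|f_0\|_1+ct$ for some $c>0$ and all small $t$.

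To obtain \eqref{excess} we use rationally independent frequencies, a classical way of ruling out cancellation in the Wiener algebra. By the definition of $k_*$ there is an admissible $\lambda$ with $|\lambda|_0<\min(k,k_1)$ and $Q(\lambda)>|\lambda|_1$. By monotone convergence we may assume that its support lies in an annulus $\mathcal A=\{1/M<|\xi|<M\}$. Let $Q_{n_0}$ be the sum in \eqref{defQ} restricted to $n\leq n_0$. Choose $\delta>0$ and $n_0$ with
$$
Q_{n_0}(\lambda)>|\lambda|_1+2\delta,\qquad M\sum_{n>n_0}nc_nk_1^n<\delta .
$$
For each $H$ choose points $\zeta_1,\dots,\zeta_H\in\mathcal A$ so that
$$
\lambda_H=\frac{|\lambda|_0}{2H}\sum_{l=1}^H(\delta_{\zeta_l}+\delta_{-\zeta_l})
$$
converges weakly to $\lambda$ as $H\to\infty$. After a small perturbation the points are linearly independent over $\mathbb Q$. The $M_n$ are continuous, so $Q_{n_0}(\lambda_H)\to Q_{n_0}(\lambda)$. Let $\varphi_\varepsilon\geq0$ be an even mollifier supported in $|\xi|\leq\varepsilon$, and define $f_0$ by
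$$
|\xi|\hat f_0=\lambda_H*\varphi_\varepsilon .
$$
For small $\varepsilon$ the function $f_0$ is real, $\hat f_0\in C_c^\infty(\mathcal A)$ and $\|f_0\|_1=|\lambda|_0$. Also $\|f_0\|_2\to|\lambda_H|_1$ as $\varepsilon\to0$.

By \eqref{cn}, the terms of $\N(f_0)$ of degree above $n_0$ have total $\Fo$ norm less than $\delta$. For $2\leq n\leq n_0$, expand the term of degree $n$ into $(2H)^n$ pieces, one for each choice of $n$ bumps of $\hat f_0$. The pieces in which some index $l$ occurs more than once, with either sign, have total norm $O(1/H)$, uniformly in $\varepsilon$.

Each remaining piece has its spectrum within distance $n\varepsilon$ of a point $\pm\zeta_{l_1}\pm\dots\pm\zeta_{l_n}$. By independence, none of these points is one of the $\pm\zeta_l$. Two of them coincide only when the choices are permutations of each other, and then the pieces are equal because $M_n$ is symmetric. So for small $\varepsilon$ the spectra of these pieces avoid $\Sigma$ and their norms add. By continuity of $M_n$, the sum of the norms tends to $Q_{n_0}(\lambda_H)-O(1/H)$ as $\varepsilon\to0$.

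Consequently, the lower limit as $\varepsilon\to0$ of the left side of \eqref{excess} minus the right side is at least
$$
Q_{n_0}(\lambda_H)-|\lambda_H|_1-\delta-O(1/H).
$$
This is positive for large $H$. Fixing such an $H$, and then a small $\varepsilon$, gives \eqref{excess}. \qed

\begin{remark}
These data do have a solution for a short time. The bounds \eqref{crude} hold with any weight $e^{c|\xi|}$, $c\geq0$, inserted in all the norms. Repeat Sections~\ref{secan} and~\ref{secreg} with the weight $e^{(c_0-C_0t)|\xi|}$, for $t\leq c_0/(2C_0)$. Take $c_0$ so small that the weighted norm of $f_0$ is below $k_1$, and take $C_0$ larger than the constant in \eqref{crude}. The time derivative of the weight then absorbs the whole right side, both for $f^N$ and for differences.
\end{remark}

\end{document}
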